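\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Intervals and the inverse problem\\ of M\"obius geometry on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Buyalo's theorem that a strictly monotone M\"obius
structure on the circle with Increment axiom is induced by a proper geodesic
hyperbolic space. Our space consists of the intervals of the punctured circle,
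and its distance is given by one formula. The monotonicity axiom becomes the
triangle inequality, and the Ptolemy axiom becomes hyperbolicity. Increment
axiom is not needed.
\end{abstract}

\section{Introduction}

A {\em M\"obius structure} on a set is a semi-metric considered up to changes
that preserve cross-ratios. If the Gromov product of a hyperbolic space $Y$
extends continuously to the boundary at infinity $\di Y$, then $e^{-(x|y)_o}$
defines a M\"obius structure $M_Y$ on $\di Y$. The {\em inverse problem} is to
decide which structures arise in this way.

For the circle, Buyalo \cite[Theorem~1.1]{Bu19} proved that every strictly
monotone structure satisfying Increment axiom is induced by a complete, proper,
geodesic hyperbolic space. His space consists of harmonic 4-tuples, and its
distance is an infimum over zigzag paths. The proof builds on \cite{Bu18} and
goes through a diameter bound for elliptic quasi-lines and a quasi-isometry with
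a hyperbolic graph.

Two general constructions are close to this result. Miao and Schroeder
\cite{MS12} realize any complete ptolemaic structure by the cone of Bonk and
Schramm \cite{BoS}, but that cone is in general not geodesic. Biswas \cite{Bi21}
constructs a proper geodesic filling of any compact quasi-metric antipodal space.
It lies in a Banach space of functions, and its points and geodesics are
obtained as limits of solutions of a differential equation there.

On the circle, the order of points allows one to write down both the distance
and the geodesics. We send a point $\om$ to infinity, take for $Y$ the set of
nondegenerate compact intervals of the remaining line, and put
$$\rho(I,J)=\ln\frac{|I\vee J|^2}{|I|\,|J|}.$$
Here $|I|$ is the distance between the ends of $I$, and $I\vee J$ is the least
interval containing $I$ and $J$. A geodesic from $I$ to $J$ expands $I$ to
$I\vee J$ and then shrinks it to $J$.

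Formulas of this kind are known. They define the metrics of upper valuations on
semilattices, see \cite{Mo81}, \cite{OJ09}, and similar ones were used to
hyperbolize the subsets of a metric space \cite{Ib11} and the gaps of the Cantor
set \cite{IS13}. Our choice was suggested by the passage from positive
cross-ratios to geodesic currents and their dual spaces, see \cite{BIPP},
\cite{DM22}. The observation on which the paper rests is that the monotonicity
axiom makes $\ln|I|$ an upper valuation. It gives the following theorem, whose
proof uses only the definitions.

\begin{thm}\label{thm:main}
Every monotone M\"obius structure $M$ on the circle is induced by a complete,
proper, geodesic, boundary continuous hyperbolic space $Y$, that is,
$\di Y=S^1$ and $M_Y=M$. In particular, this holds for every strictly monotone
structure satisfying Increment axiom.
\end{thm}

\begin{rem}
Our $Y$ is not the space of harmonic 4-tuples, and we make no claim about the
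latter. That space has a useful property which is not a part of
\cite[Theorem~1.1]{Bu19}: all M\"obius automorphisms act on it by isometries.
The space $Y$ depends on $\om$, but gluing these spaces over all $\om$ gives a
filling with this property too, see Proposition~\ref{pro:equivariant}.
\end{rem}

{\em Structure of the paper}. Section~\ref{sect:moebius} contains the
definitions and the axioms. In section~\ref{sect:intervals} we check that $\rho$
is a geodesic hyperbolic metric. In section~\ref{sect:boundary} we find the
boundary at infinity, which completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sect:equivariant} is a supplement on equivariance and is not used
in that proof.

\section{M\"obius structures}\label{sect:moebius}

\subsection{Basic notions}

We use the terminology of \cite{Bu17}, \cite{Bu18}, \cite{Bu19}. A
{\em semi-metric} on a set $X$ is a symmetric function $d:X^2\to[0,\infty]$
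vanishing exactly on the diagonal. It is finite, except that there may be one
{\em infinitely remote} point, at infinite distance from all others. The
{\em cross-ratios} of $d$ are the numbers
$$\frac{d(x,z)d(y,u)}{d(x,u)d(y,z)}$$
for distinct $x,y,z,u$. Here and below, factors containing the remote point are
cancelled against each other. A {\em M\"obius structure} $M$ consists of all
semi-metrics having the same cross-ratios as a given one.

If $\om$ is not remote for $d\in M$, the {\em inversion} of $d$ at $\om$,
$$|xy|_\om=\frac{d(x,y)}{d(x,\om)d(y,\om)},$$
belongs to $M$ and has $\om$ as its remote point. A semi-metric with these two
properties is unique up to a constant factor, because $|xy|_\om/|xz|_\om$ is a
cross-ratio. We put $X_\om=X\sm\{\om\}$. The {\em $M$-topology} is generated by
the open balls of the semi-metrics $|\cdot\cdot|_\om$, $\om\in X$, with centers
in $X_\om$.

\subsection{Induced structures}

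The {\em Gromov product} in a metric space $(Y,\rho)$ is
$$(p|q)_o=\tfrac12\bigl(\rho(p,o)+\rho(q,o)-\rho(p,q)\bigr).$$
The space is {\em hyperbolic} if there is $\de\ge0$ with
$(p|q)_o\ge\min\{(p|r)_o,(r|q)_o\}-\de$ for all $p,q,r,o$. A sequence $(p_n)$
{\em converges to infinity} if $(p_m|p_n)_o\to\infty$ as $m,n\to\infty$. Two
such sequences are equivalent if $(p_n|q_n)_o\to\infty$, and $\di Y$ is the set
of equivalence classes.

The space is {\em boundary continuous} if the limit $(x|y)_o=\lim(p_n|q_n)_o$
exists for all $o\in Y$, $x,y\in\di Y$, $(p_n)\in x$ and $(q_n)\in y$. Then
$e^{-(x|y)_o}$ is a semi-metric on $\di Y$, whose balls define the topology of
$\di Y$. Its M\"obius structure is the {\em induced} structure $M_Y$. It does
not depend on $o$, since the distances to $o$ cancel in cross-ratios.

\subsection{Axioms}

Let $X=S^1$. A M\"obius structure $M$ on $X$ is {\em monotone} \cite{Bu18} if
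it satisfies the following axioms, where distances are taken in any semi-metric
of $M$.
\begin{itemize}
\item[(T)] The $M$-topology is the usual topology of the circle.
\item[(M)] If $x,y,z,u$ are distinct and the pair $(x,y)$ separates the pair
$(z,u)$, then $|xy||zu|>\max\{|xz||yu|,\ |xu||yz|\}$.
\item[(P)] $|xy||zu|\le|xz||yu|+|xu||yz|$ for all $x,y,z,u$.
\end{itemize}
The {\em strictly monotone} structures of \cite{Bu19} are defined in the same
way, with the inequality in (M) replaced by
$$|xy||zu|\ge\max\{|xz||yu|+\al|xu||yz|,\ \al|xz||yu|+|xu||yz|\}$$
for a fixed $\al\in[\sqrt2-1,1)$. Since $\al>0$, they are monotone. Increment
axiom is a further restriction, which we never use.

From now on $M$ is monotone. We fix $\om\in X$, write $|xy|=|xy|_\om$, and
identify $X_\om$ with $\R$ by a homeomorphism, which gives an order on $X_\om$.

\begin{lem}\label{lem:line}
The function $|xy|$ is a metric on $X_\om$ and is continuous on $X_\om^2$. For
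fixed $o\in X_\om$ we have $|ox|\to\infty$ as $x\to\om$. Moreover,
\begin{align}
\max\{|xy|,|yz|\}&<|xz| &&\text{for } x<y<z,\label{eq:three}\\
|xu||yz|&\le|xz||yu| &&\text{for } x\le y\le z\le u.\label{eq:four}
\end{align}
\end{lem}

\begin{proof}
The triangle inequality is (P) with $u=\om$. Open balls are open by (T), and
with the triangle inequality this gives continuity. The set
$\{x\in X:|ox|>R\}$ is the ball of radius $1/R$ around $\om$ for the inversion
at $o$, so by (T) it is a neighborhood of $\om$. Axiom (M) for the pairs
$(x,z)$, $(y,\om)$ gives (\ref{eq:three}). For the pairs $(x,z)$, $(y,u)$ it
gives (\ref{eq:four}), which is trivial when two of the points coincide.
\end{proof}

\section{Metric on the space of intervals}\label{sect:intervals}

\subsection{Intervals in $X_\om$}

Let $H$ be the set of intervals $[a,b]\sub X_\om$, $a\le b$, with the topology
of the closed half-plane $\{a\le b\}\sub\R^2$. We identify $x\in X_\om$ with
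$[x,x]$ and denote by $Y=H\sm X_\om$ the set of nondegenerate intervals.

For $I=[a,b]$ put $|I|=|ab|$, and let $I\vee J$ be the least interval containing
$I\cup J$. Both operations are continuous. By (\ref{eq:three}), $|I|$ is the
diameter of $I$, and $|I|<|J|$ whenever $I\subsetneq J$.

\begin{lem}
For all $I,J,K\in H$ we have
\begin{align}
|I\vee K|&\le|I\vee J|+|J\vee K|,\label{eq:sum}\\
|I\vee K|\,|J|&\le|I\vee J|\,|J\vee K|.\label{eq:product}
\end{align}
\end{lem}

\begin{proof}
Put $A=I\vee J$, $B=J\vee K$. Then $J\sub A\cap B$ and $I\vee K\sub A\cup B$.
The diameters of intersecting sets satisfy $|A\cup B|\le|A|+|B|$, whence
(\ref{eq:sum}). For (\ref{eq:product}) it suffices to check that
$|A\cup B|\,|A\cap B|\le|A|\,|B|$. This is an equality if one of $A$, $B$
contains the other. Otherwise these intervals are $[x,z]$ and $[y,u]$ with
$x<y\le z<u$, and the inequality is (\ref{eq:four}).
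\end{proof}

\subsection{Distance $\rho$ and geodesics}

For $I,J\in Y$ we define
$$\rho(I,J)=\ln\frac{|I\vee J|}{|I|}+\ln\frac{|I\vee J|}{|J|}.$$
Substituting this into the Gromov product with a base point $O\in Y$, we get
\begin{equation}\label{eq:theta}
\theta_O(I,J):=e^{-(I|J)_O}=\frac{|I\vee J|\,|O|}{|I\vee O|\,|J\vee O|}.
\end{equation}

\begin{pro}\label{pro:geodesic}
$(Y,\rho)$ is a geodesic metric space.
\end{pro}

\begin{proof}
The function $\rho$ is symmetric and nonnegative, and it vanishes exactly when
$I=I\vee J=J$. The triangle inequality says that $\theta_O\le1$, which is
(\ref{eq:product}).

For $I\subsetneq K$ we have $\rho(I,K)=\ln|K|-\ln|I|$. Move the ends of $I$
linearly to those of $K$. This gives a nested family of intervals along which
$\ln|\cdot|$ is continuous and strictly increasing. With $\ln|\cdot|$ as the
parameter, the family is a geodesic. For arbitrary $I$, $J$ and $K=I\vee J$ we
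have $\rho(I,J)=\rho(I,K)+\rho(K,J)$. So the geodesics from $I$ to $K$ and from
$K$ to $J$, possibly constant, together form a geodesic.
\end{proof}

\subsection{Hyperbolicity of $Y$}

We show that $Y$ is even strongly hyperbolic in the sense of \cite{NS14}.

\begin{pro}\label{pro:hyperbolic}
For all $I,J,K,O\in Y$ we have $\theta_O(I,J)\le\theta_O(I,K)+\theta_O(K,J)$.
Hence $Y$ is hyperbolic with $\de=\ln2$.
\end{pro}

\begin{proof}
By (\ref{eq:theta}), we have to prove that
$$|I\vee J|\,|K\vee O|\le|I\vee K|\,|J\vee O|+|I\vee O|\,|J\vee K|.$$
If $J\sub I$, then $|I\vee J|=|I|\le\min\{|I\vee K|,|I\vee O|\}$, and it remains
to use $|K\vee O|\le|J\vee O|+|J\vee K|$, which is (\ref{eq:sum}). The cases
$I\sub J$, $K\sub O$ and $O\sub K$ are symmetric to this one. In all other cases
$|I\vee J|=|xy|$ and $|K\vee O|=|zu|$ for some $x\in I$, $y\in J$, $z\in K$,
$u\in O$, and the inequality follows from (P).
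\end{proof}

\section{Boundary at infinity of $Y$}\label{sect:boundary}

Let $\ov Y=H\cup\{\om\}$ be the one-point compactification of the half-plane
$H$. It is a closed disc with interior $Y$ and boundary circle $X$.

\begin{lem}\label{lem:extension}
For every $O\in Y$, the function $\theta=\theta_O$ extends continuously to
$\ov Y\times\ov Y$. We have $\theta(p,q)=0$ if and only if $p=q\in X$, and the
restriction of $\theta$ to $X$ is a metric belonging to $M$.
\end{lem}

\begin{proof}
Formula (\ref{eq:theta}) defines a continuous function on $H\times H$, since the
denominator is at least $|O|^2$. For $I\in H$ put
$$\theta(\om,I)=\theta(I,\om)=\frac{|O|}{|I\vee O|},\qquad\theta(\om,\om)=0.$$
By Lemma~\ref{lem:line}, $|I\vee O|\to\infty$ as $I\to\om$, so
$\theta(\om,\cdot)$ is continuous on $\ov Y$. By (\ref{eq:sum}), the numbers
$|I\vee J|$ and $|I\vee O|$ differ by at most $|J\vee O|$, that is,
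$$|\theta(I,J)-\theta(\om,J)|\le\theta(\om,I).$$
This also holds when $I$ or $J$ is $\om$. Therefore $\theta$ is continuous at
every point $(\om,q)$, and by symmetry at every point $(p,\om)$.

The zeros of $\theta$ are seen from the formulas, and the triangle inequality of
Proposition~\ref{pro:hyperbolic} extends by continuity. Finally, for
$x,y\in X_\om$,
$$\frac{\theta(x,y)}{\theta(x,\om)\,\theta(y,\om)}=\frac{|xy|}{|O|}.$$
So the inversion of $\theta|_X$ at $\om$ belongs to $M$, and hence so does
$\theta|_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $(Y,\rho)$ is geodesic and hyperbolic by
Propositions~\ref{pro:geodesic} and \ref{pro:hyperbolic}. Take any $O\in Y$, and
let $\theta=\theta_O$ be as in Lemma~\ref{lem:extension}.

Since $\theta(I,I)=e^{-\rho(I,O)}$, the closed ball of radius $r$ around $O$ is
the set $\{p\in\ov Y:\theta(p,p)\ge e^{-r}\}$. It is compact in the topology of
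the disc. As $\rho$ is continuous on $Y\times Y$ in this topology, the ball is
also compact for $\rho$. Thus $Y$ is proper, and therefore complete.

A sequence $I_n\in Y$ converges to infinity if and only if
$\theta(I_m,I_n)\to0$. By compactness of $\ov Y$, this means that
$\theta(p,q)=0$ for all accumulation points $p$, $q$ of the sequence, that is,
that $I_n$ converges in $\ov Y$ to a point of $X$. If $I_n\to x\in X$ and
$J_n\to y\in X$, then
$$e^{-(I_n|J_n)_O}\to\theta(x,y).$$
In particular, the two sequences are equivalent exactly when $x=y$. Hence
$\di Y=X$, the space $Y$ is boundary continuous, and $e^{-(x|y)_O}=\theta(x,y)$.
This metric is continuous on the compact space $X$, so it defines the topology
of the circle. It belongs to $M$, so $M_Y=M$.
\end{proof}

\section{Equivariant filling}\label{sect:equivariant}

Here we remove the dependence on $\om$. The distance below is an analogue of the
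zigzag distance of \cite{Bu18}. We estimate it from below by comparing conformal
factors, which is how distance is measured in \cite{Bi21}.

\subsection{Distance between triples}

Write $(Y_\om,\rho_\om)$ for the space constructed above; it depends only on $M$
and $\om$. A {\em triple} is a three-point subset of $X$. We identify
$[a,b]\in Y_\om$ with the triple $\{a,b,\om\}$. For triples $S$, $T$ put
$$\wh\rho(S,T)=\inf\sum_{i=1}^n\rho_{\om_i}(T_{i-1},T_i),$$
the infimum over all chains $S=T_0,\dots,T_n=T$ and points
$\om_i\in T_{i-1}\cap T_i$. This is a finite pseudometric. Let $\wh Y$ be the
associated metric space.

Fix a finite continuous metric $d\in M$, for example one from
Lemma~\ref{lem:extension}. If $T=\{a,b,c\}$ and $x$ lies on the closed arc
between $a$ and $b$ that misses $c$, put
$$F_T(x)=\frac{d(x,c)^2\,d(a,b)}{d(a,c)\,d(b,c)}.$$
The two values obtained at a point of $T$ agree, so $F_T$ is a positive
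continuous function on $X$. The same formula for the inversion of $d$ at $\om$
gives the function $F^\om_T(x)=F_T(x)/d(x,\om)^2$ on $X_\om$. In particular,
$F_S/F_T=F^\om_S/F^\om_T$ there. For $I\in Y_\om$ the formula reads
\begin{equation}\label{eq:factor}
F^\om_I(x)=|x\vee I|^2/|I|.
\end{equation}

\begin{lem}\label{lem:below}
We have $\wh\rho(S,T)\ge\ln\bigl(F_S(x)/F_T(x)\bigr)$ for all triples $S$, $T$
and all $x\in X$. On each $Y_\om$ we have $\wh\rho=\rho_\om$.
\end{lem}

\begin{proof}
Let $I,J\in Y_\om$. By (\ref{eq:factor}) and (\ref{eq:product}) with $K=x$, we
have $\ln(F_I/F_J)\le\rho_\om(I,J)$ on $X_\om$, and by continuity on $X$.
Summing along a chain proves the first claim. If $I\ne J$, we may assume that
$I\not\sub J$. Then there is $x\in J$ with $x\vee I=I\vee J$, and for it
$\ln(F_I(x)/F_J(x))=\rho_\om(I,J)$. Thus $\wh\rho(I,J)\ge\rho_\om(I,J)$. The
opposite inequality holds by definition.
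\end{proof}

If $z$, $z'$ lie on the same open arc between $x$ and $y$, then $\{x,y,z\}$ and
$\{x,y,z'\}$ are nested intervals of $Y_x$. So in any semi-metric of $M$,
\begin{equation}\label{eq:slide}
\wh\rho(\{x,y,z\},\{x,y,z'\})=\left|\ln\frac{|xz||yz'|}{|xz'||yz|}\right|.
\end{equation}

\subsection{Geometry of $\wh Y$}

\begin{pro}\label{pro:equivariant}
The space $\wh Y$ has all the properties stated in Theorem~\ref{thm:main}. Every
M\"obius automorphism of $(X,M)$, acting on triples, is an isometry of $\wh Y$
which induces the given map on $\di\wh Y=X$.
\end{pro}

\begin{proof}
{\em Properness and geodesics.} For distinct $a,b\in T$ we have
$d(a,b)^2=F_T(a)F_T(b)$. By Lemma~\ref{lem:below}, these numbers stay away from
zero along any bounded sequence of triples. So a subsequence converges point by
point to a triple. By (\ref{eq:slide}), applied three times, it converges in
$\wh Y$. Thus $\wh Y$ is proper. It is a length space because every $Y_\om$ is
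geodesic, and a proper length space is geodesic by the Hopf--Rinow theorem
\cite[Proposition~I.3.7]{BH99}.

{\em Hyperbolicity.} Fix $\om$. If $\om\notin T$, write $T=\{a,b,c\}$ with $b$
between $a$ and $c$ in $X_\om$ and $|ab|\le|bc|$, and put
$$I_T=a\vee b,\qquad b_T=b,\qquad s_T=\ln\frac{|ac|}{|bc|}.$$
Then $1\le e^{s_T}\le1+|ab|/|bc|\le2$. If $\om\in T$, put $I_T=T$, $s_T=0$, and
let $b_T$ be an end of $I_T$. In both cases
\begin{equation}\label{eq:projection}
\wh\rho(T,I_T)=s_T\le\ln2,\qquad F^\om_T(b_T)=e^{-s_T}|I_T|,
\end{equation}
by (\ref{eq:slide}) and the definition of $F^\om_T$. So $\wh Y$ lies within
distance $\ln2$ of its subspace $Y_\om$. Hence it is hyperbolic, and
$\di\wh Y=\di Y_\om=X$ as topological spaces.

Under this identification, $x\in X_\om$ is the limit of $\{x,z,\om\}$ as
$z\to x$. By (\ref{eq:slide}), the identifications given by $\om$ and $\om'$
agree outside $\{\om,\om'\}$, and so everywhere. A M\"obius automorphism $g$ is
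a homeomorphism by (T), and maps $Y_\om$ isometrically onto $Y_{g\om}$. It
therefore preserves $\wh\rho$ and acts on $\di\wh Y$ as $g$.

{\em Boundary continuity.} Let $O$ be a triple, and let $S_n$, $T_n$ converge to
$x,y\in\di\wh Y$. If $x=y$, then $(S_n|T_n)_O\to\infty$. Otherwise choose
$\om\in O\sm\{x,y\}$, so that $O\in Y_\om$. We omit the index $n$. In the
half-plane $H$ we have $I_S\to x$, $I_T\to y$ and $z:=b_S\to x$. We claim that
\begin{equation}\label{eq:asymptotics}
F^\om_T(z)=(1+o(1))\,e^{s_T}|xy|^2/|I_T|.
\end{equation}
For $\om\in T$ this follows from (\ref{eq:factor}). Otherwise let
$T=\{a,b,c\}$ as above, so that $a,b\to y$ and eventually $z\notin I_T$. If
$z\notin b\vee c$, then $F^\om_T(z)=e^{s_T}|zb|^2/|I_T|$. If $z\in b\vee c$,
then $F^\om_T(z)=e^{-s_T}|za|^2/|I_T|$, and in this case
$1\le e^{s_T}\le1+|ab|/|bz|\to1$. This proves (\ref{eq:asymptotics}).

Apply Lemma~\ref{lem:below} at the point $z$. By (\ref{eq:factor}),
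(\ref{eq:projection}) and (\ref{eq:asymptotics}),
\begin{align*}
\wh\rho(S,T)&\ge s_S+s_T+\rho_\om(I_S,I_T)+o(1),\\
\wh\rho(S,O)&\ge s_S+\rho_\om(I_S,O)+o(1),
\end{align*}
and likewise for $\wh\rho(T,O)$. The opposite inequalities, without $o(1)$,
follow from the triangle inequality. Hence $(S|T)_O=(I_S|I_T)_O+o(1)$, which has
a limit because $Y_\om$ is boundary continuous. So $\wh Y$ is boundary
continuous. Its induced structure can then be computed inside $Y_\om$, and
equals $M$.
\end{proof}

\end{document}
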